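# Stability, exchange threshold and damping law of magnetic lumps in saturated ferromagnetic films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the (2+1)-dimensional Kraenkel–Manna–Merle (KMM) equation for a perpendicularly magnetized film. The equation is globally well posed in the energy space for any Gilbert damping and inhomogeneous exchange. Without damping, energy-minimizing lumps exist above a sharp momentum threshold proportional to the square root of the exchange constant. They form an orbitally stable set and survive a weak exchange quench for all time. In the ideal film, the exact band of unstable transverse wave numbers of the line soliton is found, and nonlinear instability under localized disturbances is proved. With damping, the magnetization of every finite-energy solution decays at an exponential rate exactly equal to the damping constant. The equation fails the Painlevé test.

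## I. Introduction

Localized electromagnetic pulses in ferrites are candidates for microwave information carriers. A useful pulse must withstand transverse disturbances, damping and exchange. In the short-wave regime these questions can be posed within the asymptotic models that originate with Kraenkel, Manna and Merle [1].

For a perpendicularly magnetized slab, Leblond and Manna [2] derived a two-dimensional model, gave a stability condition for its line solitons, and described their decay into lumps, which they studied by a variational approximation. Jin, Shen, Yang and Lin [3] treated the model with damping $s$ and exchange $\rho$. In their simulations a disturbed line soliton splits into robust lumps with a fixed ratio of width to height. The height fits $e^{-st}$ under damping, and a strong exchange quench destroys the lump. They left integrability open. The exact magnetic lumps reported recently [4] belong to a different, integrable spin model.

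On the mathematical side, the lump profile turns out to satisfy the Davey–Stewartson standing-wave equation. For that equation Cipolatti [5] proved the existence of ground states, and Groves, Sun and Wahlén [6] analysed the Hessian at the line soliton. These works concern a different time evolution. To our knowledge, neither a Cauchy theory nor a proof of lump stability has been available for the KMM equation. We supply both, and obtain theorems on the exchange and damping effects that hold for all time.

Section II presents the model and its linear estimates. Section III constructs global solutions and lumps, and applies the Painlevé test. Section IV treats the line soliton, lump stability, the quench and damping. Section V concludes.

## II. Physical background

### A. Basic equations

The model of Ref. [3] is

$$C_{xt}=-BB_x+C_{yy},\qquad B_{xt}=BC_x+B_{yy}-sB_x+\rho B_{xx},\tag{1}$$

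with $s,\rho\ge0$. Here $B$ measures the in-plane magnetization and $C_x$ determines the perpendicular field. We take a negative background value of $C_x$, which rescaling reduces to the value $-1$ simulated in Ref. [3]. With $C=-x+\phi$ and $q=\phi_x$,

$$B_{xt}=B_{yy}+\rho B_{xx}-B-sB_x+qB,\qquad \phi_{xt}=\phi_{yy}-BB_x.\tag{2}$$

We write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm and $L^aL^b$ for time–space norms. The energy space $X$ consists of real pairs $u=(B,\phi)$, with $\phi$ taken modulo constants and $\|u\|_X^2=\|B\|_{H^1}^2+\|\nabla\phi\|^2<\infty$. The momentum and energy are

$$P=\tfrac12(\|B_x\|^2+\|q\|^2),\qquad E=E_\rho=\tfrac12(W+\|\phi_y\|^2-N),\tag{3}$$

where $W=\rho\|B_x\|^2+\|B_y\|^2+\|B\|^2$ and $N=\int B^2q$. Equation (2) reads $u_{xt}=-\delta E/\delta u-s(B_x,0)$. Pairing it with $u_x$, $u_t$ and $(B,0)$ gives, formally, the first two of the balance laws

$$\dot P=-s\|B_x\|^2,\qquad \dot E=-s(W-N),\qquad \tfrac{d}{dt}\|\phi_y\|^2=-2\!\int BB_y\phi_y.\tag{4}$$

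All three are justified in Theorem 1.

Weinstein's inequality [7] states that $\|f\|_{L^4}^4\le(2/M_T)\|f\|^2\|\nabla f\|^2$, where $M_T\approx11.7$ is the squared $L^2$ norm of the positive solution of $\Delta R-R+R^3=0$. Optimizing over area-preserving dilations gives

$$\|f\|_{L^4}^4\le(4/M_T)\|f\|^2\|f_x\|\|f_y\|.\tag{5}$$

Since $|N|\le\sqrt{2P}\,\|B\|_{L^4}^2$, the arithmetic–geometric mean inequality yields, for every $\tau>0$,

$$|N|\le\Big(\frac{P}{M_T\sqrt\tau}\Big)^{1/2}\big(\tau\|B_x\|^2+\|B_y\|^2+\|B\|^2\big).\tag{6}$$

Take $\tau=16P^2/M_T^2$ and put $c_0=8/M_T^2$. Then

$$\begin{aligned}|N|&\le\tfrac12(\|B\|^2+\|B_y\|^2)+c_0P^2\|B_x\|^2,\\ 2E&\ge\tfrac12(\|B\|^2+\|B_y\|^2)+\|\phi_y\|^2-2c_0P^3.\end{aligned}\tag{7}$$

Finally, the scaling

$$u\mapsto\lambda u(x/\lambda,y,\lambda t)\tag{8}$$

maps $(s,\rho,P,E)$ to $(\lambda s,\lambda^2\rho,\lambda P,\lambda^3E)$.

### B. Linear analysis

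Let $U(t)$ and $V(t)$ be the unitary Fourier multipliers

$$e^{it(\rho\xi+(1+\eta^2)/\xi)}\quad\text{and}\quad e^{it\eta^2/\xi}.$$

The main difficulty is that solving (2) for $B_t$ produces $\partial_x^{-1}(qB)$, which is singular at $\xi=0$. The term $1/\xi$ in the dispersion relation compensates for this singularity.

Let $Y_0$ and $Y$ be the completions of $C_c^\infty$ in the norms

$$\|f\|_{Y_0}=\||\partial_x|^{1/2}f\|,\qquad\|f\|_Y=\|f\|_{Y_0}+\|f_x\|.$$

Their elements, like $L^4$ functions, are determined by $f_x$. For an interval $I$ set

$$\mathcal S_0=C(I;Y_0)\cap L^4L^4,\qquad\mathcal S=C(I;Y)\cap L^4(L^4\cap L^\infty).$$

**Lemma 1.** *Let $|I|\le1$, $t_0\in I$, and*

$$b(t)=U(t-t_0)f+\int_{t_0}^tU(t-t')\partial_x^{-1}F(t')\,dt'.\tag{9}$$

*Then*

$$\|b\|_{\mathcal S_0}\lesssim\|f\|_{Y_0}+\|F\|_{L^{4/3}L^{4/3}},\qquad\|b\|_{\mathcal S}\lesssim\|f\|_Y+\|F\|_{L^{4/3}(L^{4/3}\cap L^2)}.\tag{10}$$

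*Moreover, $\|V(t)g_0\|_{L^4\cap L^\infty}\to0$ as $t\to\infty$ if $\hat g_0\in C_c^\infty(\{\xi\ne0\})$.*

*Proof.* We use the method of Strichartz [8]. Localize to $|\xi|\sim\mu$, with $\mu$ dyadic. After the Gaussian integration in $\eta$, each half-line $\pm\xi>0$ contributes to the kernel of $U(t)$ a constant times

$$|t|^{-1/2}\int|\xi|^{1/2}\chi(\xi/\mu)e^{i(a\xi+t/\xi)}d\xi,\qquad a=x+\rho t-y^2/4t.$$

This is $O(\mu^{3/2}|t|^{-1/2})$. The same bound holds for $V$ and gives the last assertion.

The phase has second derivative $2t/\xi^3$, so van der Corput's lemma also bounds the kernel by $O(\mu^2|t|^{-1})$. Interpolating with unitarity gives an $L^{4/3}\to L^4$ bound $O(\mu|t|^{-1/2})$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality now give, for the dyadic pieces $f_\mu$,

$$\|Uf_\mu\|_{L^4L^\infty}\lesssim\mu^{3/4}\|f_\mu\|,\qquad\|Uf_\mu\|_{L^4L^4}\lesssim\mu^{1/2}\|f_\mu\|.$$

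Sum the first estimate using $\frac12<\frac34<1$, and the second using the Littlewood–Paley inequality in $x$. This proves (10) for $F=0$.

By duality, the $Y_0$ norm of $\int U(-t)\partial_x^{-1}F\,dt$ is $\lesssim\|F\|_{L^{4/3}L^{4/3}}$. Its $x$-derivative has norm at most $\|F\|_{L^1L^2}$. The Christ–Kiselev lemma [9] says that an integral operator bounded from $L^a_t$ to $L^b_t$, with Banach-space values and $a<b$, remains bounded when the integration is restricted to $t'<t$. Since $4/3<4$, (10) follows. ∎

The function $\tilde B=e^{st}B$ satisfies (9) with $F=q\tilde B$. Hölder's inequality gives

$$\|qb\|_{L^{4/3}L^{4/3}}\le|I|^{1/2}\|q\|_{L^\infty L^2}\|b\|_{L^4L^4},\qquad\|qb\|_{L^{4/3}L^2}\le|I|^{1/2}\|q\|_{L^\infty L^2}\|b\|_{L^4L^\infty}.$$

Subdividing $I$, we obtain for $|I|\le1$

$$\|\tilde B\|_{\mathcal S_0}\lesssim\inf_I\|\tilde B(t)\|_{Y_0},\qquad\|\tilde B\|_{\mathcal S}\lesssim\inf_I\|\tilde B(t)\|_Y,\tag{11}$$

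with constants that depend only on $\sup_I\|q\|$.

## III. Global solutions and lump solutions of the (2+1)-dimensional KMM equation

### A. Global solutions

**Theorem 1.** *For all $s,\rho\ge0$ and $u_0\in X$, Eq. (2) has a unique solution $u\in C([0,\infty);X)$ with $u(0)=u_0$ and $B\in L^4_{\rm loc}L^\infty$. It depends continuously on $u_0$, uniformly on bounded time intervals, and satisfies (4) in integrated form.*

*Proof. Step 1: solution in $Y\times L^2$.* The integral form of (2) consists of (9) for $\tilde B$ and

$$q(t)=V(t-t_0)q(t_0)-\int_{t_0}^tV(t-t')(BB_x)\,dt'.\tag{12}$$

We have $\|b_1\partial_xb_2\|_{L^1L^2}\le|I|^{3/4}\|b_1\|_{\mathcal S}\|b_2\|_{\mathcal S}$. With Lemma 1 and the Hölder estimates above, this makes the system a contraction on a ball of $\mathcal S\times C(I;L^2)$, for a time depending only on $s$ and the $Y\times L^2$ norm of the data. We obtain local existence, uniqueness and locally Lipschitz dependence, in both time directions. Since $H^1\subset Y\cap L^4$, uniqueness covers the class in the theorem.

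Both $\tilde B_x$ and $q$ satisfy Duhamel formulas with unitary groups and forcing in $L^1L^2$. Therefore

$$\tfrac{d}{dt}\|\tilde B_x\|^2=2\!\int q\tilde B\tilde B_x,\qquad\tfrac{d}{dt}\|q\|^2=-2\!\int qBB_x.\tag{13}$$

This proves the law for $P$ and bounds $\|q\|$ on bounded intervals. Then (11) bounds $\|B\|_Y$, so the solution exists for all $t\in\mathbb R$.

*Step 2: the solution stays in $X$.* Let $\Pi_n$ be the Fourier projection onto $1/n\le|\xi|\le n$, $|\eta|\le n$. Apply $\Pi_n$ to the data at $t_0$ and to both nonlinear terms. The result is an ordinary differential equation in a Hilbert space, whose solution $u_n$ satisfies the laws for $P$ and $E$ exactly. By (7), $|\dot E|\lesssim s(|E|+P^3)$. Hence $u_n$ is bounded in $X$ on bounded intervals, uniformly in $n$.

The $\Pi_n$ are uniformly bounded and converge strongly to the identity on $L^b$ for $1<b<\infty$. The difference estimates of Step 1 therefore give $u_n\to u$ in $\mathcal S\times C(I;L^2)$. Thus $u(t)\in X$ and $u_n(t)\rightharpoonup u(t)$ in $X$. By (5), $N(u_n)\to N(u)$ locally uniformly in $t$.

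Applying the multiplier $\eta/\xi$ to (12) gives a Duhamel formula for $\phi_y$ with forcing $-BB_y\in L^1L^2$. This proves the third law in (4).

*Step 3: energy equality.* Define

$$J_1=E+s\int_0^t(W-N)\,dt',\qquad J_2=e^{2st}E-s\int_0^te^{2st'}\|\phi_y\|^2dt'.$$

Both are constant for $u_n$. Let $t_1<t_2$. Starting the approximation at $t_1$, weak lower semicontinuity gives $J_1(t_2)\le J_1(t_1)$. Starting it at $t_2$ gives $J_2(t_1)\le J_2(t_2)$. But $\dot J_2=e^{2st}\dot J_1$ in distributions, so $J_1$ is constant.

*Step 4: continuity.* Let $u_0^n\to u_0$ in $X$ and $0\le t_n\to t$. By Step 1 and (5), $u^n(t_n)\rightharpoonup u(t)$ in $X$, while $B_x$, $q$ and $N$ converge strongly. The energy equality and lower semicontinuity of $\int W\,dt'$ give $\limsup E(u^n(t_n))\le E(u(t))$. So the $X$ norms converge and the convergence is strong. This proves continuity in time and in the data. ∎

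### B. Lumps and the exchange threshold

Let $s=0$. A *lump* is a nonzero $u\in X$ such that $u(x-vt,y)$ solves (2) for some $v>0$. Equivalently, $\delta(E+vP)=0$, or

$$-(v+\rho)B_{xx}-B_{yy}+B=qB,\qquad\hat q=\frac{\xi^2}{2(v\xi^2+\eta^2)}\widehat{B^2}.\tag{14}$$

This is an equation of Davey–Stewartson type [5]. Its multiplier is bounded on $L^b$ for $1<b<\infty$, so bootstrapping gives $B,\nabla\phi\in H^k$ for every $k$.

Stability requires a variational problem adapted to the KMM flow. Let

$$I_\rho(p)=\inf\{E_\rho(u):P(u)=p\},$$

and let $G_\rho(p)$ be the set of minimizers.

**Theorem 2.** *There are constants $\kappa>0$ and $\gamma\in[M_T,17\pi)$ such that the following hold for all $\rho\ge0$ and $p>0$.*

*(a) If $p>\gamma\sqrt\rho$, then $G_\rho(p)$ is nonempty and consists of lumps. Every sequence with $P\to p$ and $E_\rho\to I_\rho(p)$ has a subsequence that, after translations, converges in $X$ to an element of $G_\rho(p)$.*

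*(b) If $p<\gamma\sqrt\rho$, then $G_\rho(p)$ is empty.*

*(c) For $\rho=0$, $I_0(p)=-\kappa p^3$, every minimizer has speed $v=3\kappa p^2$, and (8) maps $G_0(p)$ onto $G_0(\lambda p)$.*

*(d) Every lump, minimizing or not, satisfies $P\ge M_T\sqrt{v+\rho}$.*

*Proof. The threshold.* By (7), $I_\rho(p)$ is finite. Taking $B=0$ and spreading $\phi$ in $y$ shows that $I_\rho(p)\le0$. The quadratic part of $E$ is positive definite, so $E(\theta u)<\theta^3E(u)$ for $\theta>1$ and $u\neq0$. Hence

$$I_\rho(p')\ge(p'/p)^{3/2}I_\rho(p),\qquad0\le p'\le p.\tag{15}$$

It follows that $\{p:I_1(p)<0\}$, if nonempty, is an open half-line $(\gamma,\infty)$. Inequality (6) with $\tau=1$ gives $\gamma\ge M_T$. For the trial pair

$$B=\sqrt{14}\,e^{-(x^2+y^2)/2},\qquad\phi=6x\,e^{-(x^2+y^2)/2},$$

with $\rho=1$, one finds $W=28\pi$, $\|\phi_y\|^2=9\pi$, $N=112\pi/3$ and $P=17\pi$. Thus $E_1=-\pi/6$ and $\gamma<17\pi$.

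Scaling gives $I_\rho(p)=\rho^{3/2}I_1(p/\sqrt\rho)$ for $\rho>0$, and $I_0(p)=-\kappa p^3$. Here $\kappa>0$ because $I_0\le I_1$. So $I_\rho(p)<0$ exactly when $p>\gamma\sqrt\rho$.

*(a)* We use concentration–compactness [10,11]. After multiplication by factors tending to $1$, we may assume $P(u_n)=p$. The sequence is bounded by (7). Since $N(u_n)\ge-2E(u_n)$, the $L^4$ norms of $B_n$ stay away from zero. Lions' lemma [11] states that a bounded sequence in $H^1(\mathbb R^2)$ with this property has, after translations and along a subsequence, a nonzero weak limit. Hence we may assume $u_n\rightharpoonup u\ne0$.

Write $u_n-u=(b_n,\psi_n)$. By local compactness, $Bb_n\to0$ and $b_n^2\rightharpoonup0$ in $L^2$. Also $\partial_x\psi_n\rightharpoonup0$. All cross terms in $N$ therefore tend to zero, and

$$p=P(u)+P(u_n-u)+o(1),\qquad E(u_n)=E(u)+E(u_n-u)+o(1).$$

With $\vartheta=P(u)/p\in(0,1]$, (15) gives

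$$I_\rho(p)\ge\big[\vartheta^{3/2}+(1-\vartheta)^{3/2}\big]I_\rho(p).$$

As $I_\rho(p)<0$, this forces $\vartheta=1$. Then $P(u_n-u)\to0$, and so $N(u_n-u)\to0$. Since $E(u)\ge I_\rho(p)$, the quadratic part of $E(u_n-u)$ also tends to zero. Thus $u_n\to u$ in $X$.

A minimizer satisfies $\delta(E+vP)=0$ for some $v$. Pairing with $u$ gives $2vp=N/2-2E>0$, so it is a lump.

*(b)* A minimizer would have $E(u)=0$. Then $E(\theta u)<0$ for all $\theta>1$, which is impossible while $\theta^2p<\gamma\sqrt\rho$.

*(c)* Only the speed remains to be found. The nonnegative function $E_0(\theta u)+\kappa\theta^6p^3$ vanishes at $\theta=1$. Its derivative there is $-2vp+6\kappa p^3$, which must be zero.

*(d)* Pairing (14) with $B$ gives $(v+\rho)\|B_x\|^2+\|B_y\|^2+\|B\|^2=N$. Compare this with (6) for $\tau=v+\rho$. ∎

Along each scaling family of ideal lumps, the height of $B$ and the longitudinal width are both proportional to $p$. This accounts for the constant ratio measured in Ref. [3]. The transverse width is fixed, and the speed grows as the square of the height.

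### C. The Painlevé test

The test of Weiss, Tabor and Carnevale [12] requires Laurent solutions about an arbitrary noncharacteristic manifold $z=x-f(y,t)=0$. Put $\omega=f_t+f_y^2$. The dominant balance in (2) is $B\sim B_{-1}/z$, $\phi\sim\phi_{-1}/z$, and the $z^{-3}$ terms give

$$\phi_{-1}=2(\omega+\rho),\qquad B_{-1}^2=-2\omega\phi_{-1}.$$

Now take the residue in $x$ of the second equation in (2). The terms $\phi_{xt}$ and $BB_x$ are $x$-derivatives and have no residue. Hence $\partial_y^2\phi_{-1}=0$, that is,

$$(f_t+f_y^2)_{yy}=0.$$

This restricts $f$. The equation therefore fails the test for all $s$ and $\rho$, which answers the integrability question of Ref. [3] negatively in the Painlevé sense.

## IV. Dynamics of the line soliton and magnetic lumps

### A. Instability of the line soliton

Let $s=\rho=0$ and $S=\operatorname{sech}x$. By (8) it suffices to treat the line soliton of speed $1$. In the frame moving with it, $B=2S$ and $q=2S^2$. A perturbation $(b,\psi)$, with $r=\psi_x$, obeys

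$$\begin{aligned}b_{xt}&=b_{xx}+b_{yy}-b+2S^2b+2Sr+br,\\ r_t&=r_x+\partial_x^{-1}r_{yy}-2(Sb)_x-bb_x.\end{aligned}\tag{16}$$

Linear modes $e^{\nu t+iky}w(x)$, with $w=(b,\psi)\in H^1(\mathbb R)$, satisfy

$$\nu w'+(L+k^2)w=0,\qquad Lw=\big(-b''+b-2S^2b-2S\psi',\ -\psi''+2(Sb)'\big).\tag{17}$$

**Theorem 3.** *(a) For $|k|\ge1$ there is no mode with $\operatorname{Re}\nu>0$. For each $0<|k|<1$ there is exactly one, up to a constant factor, and its $\nu$ is real.*

*(b) There is $\varepsilon_0>0$ such that disturbances $(b,\psi)\in C_c^\infty(\mathbb R^2)$ with arbitrarily small $\|b\|_Y+\|\psi_x\|$ generate solutions of (16) for which this norm exceeds $\varepsilon_0$ at a later time.*

Since (8) does not change $y$, the band $0<|k|<1$ is the same for all line solitons.

*Proof of (a).* As in Ref. [6], we complete a square:

$$\langle Lw,w\rangle=\int|b'|^2+(1-6S^2)|b|^2+|\psi'-2Sb|^2.$$

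The operator $-\partial_x^2+1-6S^2$ has a single negative eigenvalue, so $L$ has at most one negative direction. Direct substitution shows that

$$Lw_*=-w_*,\qquad w_*=(S^2,\ S\tanh x).$$

Therefore $L\ge0$ on $w_*^\perp$.

Let $w_1,w_2$ be unstable modes, possibly equal. Self-adjointness gives $(\nu_1+\bar\nu_2)\langle w_1',w_2\rangle=0$. So the quadratic form of $L+k^2$ vanishes on their span.

If $|k|\ge1$, then $L+k^2\ge0$. Hence $(L+k^2)w_1=0$, and (17) gives $w_1=0$. If $0<|k|<1$, two independent modes would have a nonzero combination in $w_*^\perp$, where $L+k^2\ge k^2>0$. Thus there is at most one.

Existence near the cutoff is a familiar phenomenon [13]. To cover the whole band we use a degree argument. Put $A=\operatorname{diag}(1,0)-\partial_x^2+k^2$. On real $H^1$, Eq. (17) reads $w=K_\nu w$, where

$$K_\nu=(A+\nu\partial_x)^{-1}(A-L-k^2).$$

The second factor is compact from $H^1$ to $H^{-1}$. The first is uniformly bounded from $H^{-1}$ to $H^1$ and tends strongly to zero as $\nu\to\infty$. Hence $\|K_\nu\|\to0$, and $1-K_\nu$ has Leray–Schauder index $+1$ for large $\nu$.

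For $0<|k|<1$, the operator $L+k^2$ is invertible and has one negative direction. So $K_0$, which is self-adjoint for the inner product $\langle A\cdot,\cdot\rangle$, has exactly one eigenvalue greater than $1$ and none equal to $1$. The index at $\nu=0$ is therefore $-1$, and $1-K_\nu$ has a kernel for some $\nu>0$.

The limit $\|K_\nu\|\to0$ is locally uniform in $k$. By compactness and uniqueness, $\nu(k)$ and the normalized mode $\pm w_k$ depend continuously on $k$.

*Proof of (b).* The first equation in (16) involves the group $U$ with $\rho=1$. We need the local smoothing estimate (compare Ref. [14])

$$\|S^{1/2}Uf\|_{L^2L^2}\lesssim\min(\|f\|_{Y_0},\|f_x\|),\qquad|I|\le1.\tag{18}$$

For frequencies $|\xi|\ge\frac12$ it follows from unitarity. On $0<|\xi|\le\frac12$, the phase $\Omega=\xi+(1+\eta^2)/\xi$ is injective in $\xi$ and satisfies $|\Omega_\xi|\ge\frac34\xi^{-2}$. Plancherel's theorem in $(t,y)$ then bounds $\sup_x\|Uf\|_{L^2_{t,y}}$ by a constant times $\|f_x\|$. This proves (18).

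Consider the Duhamel term in (9). By (18) and Minkowski's inequality, its weighted norm $\|S^{1/2}\cdot\|_{L^2L^2}$ is $\lesssim\|F\|_{L^1L^2}$. If $F=S^{1/2}F_1$, the dual of (18), Lemma 1 and the Christ–Kiselev lemma bound its $\mathcal S$ norm by a constant times $\|F_1\|_{L^2L^2}$.

On $I=[0,T]$ put

$$\alpha=\|b\|_{\mathcal S},\qquad\beta=\|S^{1/2}b\|_{L^2L^2}+\|r\|_{L^\infty L^2}.$$

In the integral form of (16), the terms containing $S$ contribute at most $c\beta$ to $\alpha$ and at most $cT^{1/2}(\alpha+\beta)$ to $\beta$, for an absolute constant $c$. For small $T$ they therefore define an operator of norm at most $\frac12$ with respect to $\alpha+4c\beta$. The quadratic terms are estimated as in Theorem 1. The contraction principle gives a Lipschitz time-$T$ map near zero in $Y\times L^2$, of the form

$$\Phi(h)=\Phi_0h+O(\|h\|_{Y\times L^2}^2),$$

where $\Phi_0$ is the linearized flow.

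Choose a nonzero smooth $\chi$ supported in a short interval inside $(0,1)$. The wave packet

$$\operatorname{Re}\int\chi(k)e^{\nu(k)t+iky}(b_k,\psi_k')\,dk$$

solves the linearized system in the above class. By Plancherel's theorem its norm grows exponentially, so $\Phi_0$ has spectral radius greater than $1$.

The theorem of Henry, Perez and Wreszinski [15] states that the fixed point $0$ of a map on a Banach space is unstable if the map equals $\Phi_0h+O(\|h\|^{1+\sigma})$, with $\sigma>0$ and $\Phi_0$ bounded, linear and of spectral radius greater than $1$. It applies here. Continuity of finitely many iterates of $\Phi$ and density allow the data to be chosen in $C_c^\infty$. ∎

### B. Lump motion under disturbances and an exchange quench

**Theorem 4.** *Let $\rho_0\ge0$, $p>\gamma\sqrt{\rho_0}$ and $\varepsilon>0$. There is $\sigma>0$ with the following property. If*

$$\operatorname{dist}_X(u_0,G_{\rho_0}(p))\le\sigma,\qquad|\rho-\rho_0|\le\sigma,$$

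*then the solution of (2) satisfies*

$$\operatorname{dist}_X(u(t),G_{\rho_0}(p))\le\varepsilon$$

*for all $t\ge0$ with $st\le\sigma$. In particular, for $s=0$ this holds for all time.*

*Proof.* We follow Cazenave and Lions [10]. By Theorem 1 and (7),

$$e^{-2st}P(0)\le P(t)\le P(0),\qquad E_\rho(t)\le E_\rho(0)+2c_0P(0)^3st.$$

Also $|E_\rho-E_{\rho_0}|\le|\rho-\rho_0|P$. Counterexamples with $\sigma_n\to0$ would therefore give states $u_n(t_n)$ with $P\to p$ and $\limsup E_{\rho_0}\le I_{\rho_0}(p)$, at distance greater than $\varepsilon$ from $G_{\rho_0}(p)$. Rescaling them to momentum $p$ shows that $E_{\rho_0}\to I_{\rho_0}(p)$. This contradicts Theorem 2(a), since $G_{\rho_0}(p)$ is invariant under translations. ∎

By (8), the strength of a quench from $\rho_0=0$ is measured by $\rho/p^2$. When this ratio is small, an undamped minimizing lump persists forever. When $\rho/p^2\ge M_T^{-2}$, Theorem 2(d) shows that no lump of momentum at most $p$ exists after the quench. Exchange thus sets a minimum momentum for lumps, and stable lumps exist for every value of $\rho$.

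### C. Lump motion with Gilbert damping

The following result needs no smallness assumption and no closeness to a lump.

**Theorem 5.** *Let $s>0$, $\rho\ge0$ and $u_0\in X$ with $B_0\ne0$. Then*

$$\lim_{t\to\infty}\frac{\log\|B\|}{t}=\lim_{t\to\infty}\frac{\log\|B_x\|}{t}=\lim_{t\to\infty}\frac{\log\|B\|_{H^1}}{t}=-s.$$

*Moreover, there is $\phi_+$ with $\nabla\phi_+\in L^2$ such that $\|\nabla\phi(t)-V(t)\nabla\phi_+\|\to0$.*

*Proof.* Constants may depend on $s$, $\rho$ and $u_0$.

*Step 1: scattering of $\phi$.* By (4), $P$ is nonincreasing and $\int_0^\infty\|B_x\|^2dt\le P(0)/s$. By (4) and (7),

$$\dot E+\tfrac s2(\|B\|^2+\|B_y\|^2)\le sc_0P(0)^2\|B_x\|^2.$$

Since $E$ is bounded below, $B\in L^2(0,\infty;H^1)$. On $I_n=[n,n+1]$, estimate (11) gives

$$\int_{I_n}\|B\nabla B\|\,dt\le\|B\|_{L^2(I_n;L^\infty)}\|\nabla B\|_{L^2(I_n;L^2)}\lesssim\int_{I_n}\|B\|_{H^1}^2dt.$$

The right side is summable in $n$. The Duhamel formula for $\nabla\phi$ then shows that $V(-t)\nabla\phi(t)$ converges in $L^2$, which defines $\phi_+$.

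Fix $\varepsilon>0$ and approximate $\nabla\phi_+$ by a real $g_0$ with $\hat g_0\in C_c^\infty(\{|\xi|>2\mu\})$ for some $\mu>0$. By Lemma 1, for large $t$,

$$\nabla\phi=g+h,\qquad g=V(t)g_0,\qquad\|h\|\le\varepsilon,\qquad\|g\|_{L^4\cap L^\infty}\to0.\tag{19}$$

*Step 2: lower bound.* Put $m(t)=\|\tilde B(t)\|_{Y_0}$, which never vanishes by (11). For $t\in I_n$,

$$|m(t)-m(n)|\le\Big\|\int_n^tU(-t')\partial_x^{-1}(q\tilde B)\,dt'\Big\|_{Y_0}.$$

Write $q=g_1+h_1$, using the first components in (19). Split $\tilde B=\tilde B_{\rm lo}+\tilde B_{\rm hi}$ at $|\xi|=\mu$. At each time,

$$\begin{aligned}\|h_1\tilde B\|_{L^{4/3}}&\le\varepsilon\|\tilde B\|_{L^4},\\ \|g_1\tilde B_{\rm hi}\|_{L^{4/3}}&\le\mu^{-1/2}\|g\|_{L^4}\,m,\\ \|\partial_x^{-1}(g_1\tilde B_{\rm lo})\|_{Y_0}&\lesssim\mu^{-1/2}\|g\|_{L^4}\|\tilde B\|_{L^4}.\end{aligned}$$

The last line holds because $g_1\tilde B_{\rm lo}$ has frequencies $|\xi|\ge\mu$. Apply (10) to the first two terms and Minkowski's inequality to the third. With (11), this gives

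$$\sup_{t\in I_n}|m(t)/m(n)-1|\lesssim\varepsilon+o(1),$$

with a constant independent of $\varepsilon$. Since $\varepsilon$ is arbitrary, $\log m(t)=o(t)$.

*Step 3: upper bound.* Let $K=1+c_0P(0)^2$ and

$$D=e^{2st}\big(W-N+K\|B_x\|^2\big).$$

By (7), $D$ is comparable to $\|\tilde B\|_{H^1}^2$. Since $W-N=2E-\|\phi_y\|^2$, Eqs. (4) and (13) give

$$\dot D=2\!\int\tilde B\tilde B_y\phi_y+2K\!\int\tilde B\tilde B_x\phi_x.$$

Hence, by (19),

$$\big|\tfrac{d}{dt}D^{1/2}\big|\lesssim\varepsilon\|\tilde B\|_{L^\infty}+\|g\|_{L^\infty}D^{1/2}.$$

By (11), $\int_{I_n}\|\tilde B\|_{L^\infty}dt\lesssim D(n)^{1/2}$. Gronwall's inequality gives $\sup_{I_n}D/D(n)\le1+O(\varepsilon)+o(1)$. Therefore $\|\tilde B\|_{H^1}\le e^{o(t)}$.

Finally, $m^2\le\|\tilde B\|\|\tilde B_x\|$. With Step 2, this shows that $\|\tilde B\|$ and $\|\tilde B_x\|$ are both at least $e^{-o(t)}$. Since $B=e^{-st}\tilde B$, the three limits follow. ∎

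The exponent $s$ fitted in Ref. [3] is thus the exact asymptotic rate for the magnetization in these norms. The theorem also limits the picture of a lump that keeps its form while shrinking. A member of the family (8) with height $e^{-st}$ would have $\|B_x\|\propto e^{-st/2}$. That regime can therefore only be transient.

## V. Conclusion

The (2+1)-dimensional KMM equation has global finite-energy solutions for all $s,\rho\ge0$. In the ideal film its line solitons are nonlinearly unstable, with unstable band exactly $0<|k|<1$. Its undamped minimizing lumps exist above the threshold $\gamma\sqrt\rho$, form a stable set, and survive weak quenches. With damping, the magnetization decays at the exact rate $s$ and $\phi$ becomes a free wave.

Stability has been proved for the set $G_\rho(p)$; we have neither used nor proved uniqueness of the minimizer up to symmetries. We have also not proved that a disturbed line soliton resolves into lumps, or that a strongly quenched lump disperses. These processes, and the collisions reported in Ref. [3], remain numerical observations.

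## References

1. R. A. Kraenkel, M. A. Manna and V. Merle, Phys. Rev. E **61**, 976 (2000).
2. H. Leblond and M. Manna, Phys. Rev. B **80**, 064424 (2009).
3. X.-W. Jin, S.-J. Shen, Z.-Y. Yang and J. Lin, *Magnetic lump motion in saturated ferromagnetic films*, arXiv:2307.00903.
4. X.-Q. Cui, X.-W. Jin, S. Wang, X.-Y. Wen and Z.-Y. Yang, arXiv:2607.07345.
5. R. Cipolatti, Comm. Partial Differential Equations **17**, 967 (1992).
6. M. D. Groves, S.-M. Sun and E. Wahlén, arXiv:1504.01644.
7. M. I. Weinstein, Comm. Math. Phys. **87**, 567 (1983).
8. R. S. Strichartz, Duke Math. J. **44**, 705 (1977).
9. M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).
10. T. Cazenave and P.-L. Lions, Comm. Math. Phys. **85**, 549 (1982).
11. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).
12. J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. **24**, 522 (1983).
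13. F. Rousset and N. Tzvetkov, Math. Res. Lett. **17**, 157 (2010).
14. C. E. Kenig, G. Ponce and L. Vega, Indiana Univ. Math. J. **40**, 33 (1991).
15. D. B. Henry, J. F. Perez and W. F. Wreszinski, Comm. Math. Phys. **85**, 351 (1982).
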